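\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,booktabs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sel}{\mathsf{select}}
\newcommand{\pass}{\mathsf{pass}}

\begin{document}

\title[Randomness in different bases]{When does randomness in one base give randomness in another?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brattka, Miller and Nies proved that computable randomness of a real number does not depend on the base in which the number is written. We settle the corresponding problem for partial computable randomness. The sets of bases in which a real can be partial computably random are exactly the sets closed under taking powers. The same holds for Mises--Wald--Church stochasticity. Moreover, $x$ can be partial computably random in every base while $x+1/3$ is not even stochastic in base $2$. In the other direction, if $x$ and $x+1/3$ are both partial computably random in base $2$, then $x$ is partial computably random in every base. The proofs have a parallel in Rute's treatment of a martingale as mass under the graph of a bounded density.
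\end{abstract}

\maketitle

\section{Introduction}

Most notions of algorithmic randomness are defined for sequences of digits and are then applied to real numbers by way of their expansions. One therefore has to ask whether the choice of base matters. It does not matter for Martin-L\"of randomness \cite{CJ}. For computable randomness this is a theorem of Brattka, Miller and Nies \cite{BMN}. Rute \cite{RuteCR} extended their theorem to all almost-everywhere computable isomorphisms, and Figueira and Nies \cite{FN} proved a polynomial time version.

Strictly between computable randomness and Martin-L\"of randomness lies \emph{partial computable randomness} \cite{AS,MSU}, \cite[Ch.~7]{Nies}. Here the gambler's algorithm only has to halt along the sequence on which the gambler is betting. The problem of whether this notion is base invariant, which to our knowledge goes back to Nies and his coauthors in connection with \cite{BMN}, has remained open.

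The difficulty can already be seen in bases $2$ and $4$. A binary gambler may read one bit and then run a program, chosen according to that bit, in order to bet on the next bit. A gambler in base $4$ must bet on both bits at once. To imitate the binary gambler she has to run both programs, and the irrelevant one may never halt. We show that this obstacle cannot be avoided, and we determine all of its consequences for sets of bases.

\begin{thm}\label{thm:main}
Let $S$ be a set of bases such that $a\in S$ implies $a^{k}\in S$ for all $k\geq1$. There is an irrational $x$ with the following properties.
\begin{enumerate}
\item $x$ is partial computably random in every base $a\in S$.
\item $x$ is not Mises--Wald--Church stochastic in any base $b\notin S$.
\item For no base $b$ is $x+\frac{1}{b+1}$ Mises--Wald--Church stochastic in base $b$.
\end{enumerate}
\end{thm}

The set $S$ need not be computable. Partial computable randomness implies stochasticity, and both properties pass from base $a$ to base $a^{k}$. So the hypothesis on $S$ is necessary, and randomness in base $a$ implies randomness in base $b$ exactly when $b$ is a power of $a$. Theorem~\ref{thm:main} is an analogue of Schmidt's theorem \cite{Schmidt} on the bases in which a number is normal, except that normality also passes from $a^{k}$ back to $a$.

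The closest earlier result is due to Kjos-Hanssen \cite{KH}. Answering a question of Nies recorded in \cite[\S9]{RuteCR}, he used the construction of Liu and Meng \cite{LM} to find a real which is Kolmogorov--Loveland random in base $4$ but not in base $2$. His winning binary strategies read the bits out of order, so his theorem does not decide the problem considered here. The same remark applies to the fact that a computable permutation of the bits can destroy partial computable randomness (see \cite{BHKM}). All of our strategies read from left to right.

Our second result shows that a single translation restores invariance.

\begin{thm}\label{thm:two}
Let $a$ be a base and let $t$ be a rational which is not of the form $k/a^{n}$. If $x$ and $x+t$ are partial computably random in base $a$, then $ux+v$ is partial computably random in every base, for all rationals $u\neq0$ and $v$.
\end{thm}

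Section~\ref{sec:area} attaches a density to a finite set of partial martingales in different bases. Section~\ref{sec:traps} finds places where the intervals of one base are out of line with those of several others. Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}. Section~\ref{sec:two}, which can be read directly after Section~\ref{sec:defs}, proves Theorem~\ref{thm:two}. In Section~\ref{sec:char} we combine the two theorems to identify the largest translation invariant class of partial computably random reals.

\subsection{The method}

Our arguments have a parallel in Rute's proof that no-randomness-from-nothing fails for Schnorr randomness \cite[\S6]{Rute}. He replaces a martingale by a bounded density which vanishes where the martingale succeeds, and he regards the region under its graph as mass. Each bet moves mass inside one column of this region. A point which stays under the graph, at a height bounded away from zero, cannot converge to a place where the martingale succeeds.

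For Theorem~\ref{thm:main} we steer such a point under a density which is only upper semicomputable. When we fail to make progress, either the point rises by a definite amount or one martingale is led to a place where it diverges. For Theorem~\ref{thm:two} we break a movement of mass inside one column into movements inside smaller columns, taken from two overlapping families. Borrowed ideas are credited where they are used.

\subsection{Status of base invariance}

The table places our results among the known ones.

\medskip
\begin{center}
\begin{tabular}{lll}
\toprule
Notion & Base invariant & Invariant under $+\mathbb{Q}$\\
\midrule
normal & No \cite{Schmidt} & Yes \cite{Wall}\\
Mises--Wald--Church stochastic & \textbf{No}, Thm.~\ref{thm:main} & \textbf{No}, Thm.~\ref{thm:main}\\
computably random & Yes \cite{BMN} & Yes \cite{BMN,RuteCR}\\
partial computably random & \textbf{No}, Thm.~\ref{thm:main} & \textbf{No}, Thm.~\ref{thm:main}\\
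Kolmogorov--Loveland random & No \cite{KH} & not treated here\\
Martin-L\"of random & Yes \cite{CJ} & Yes, folklore\\
\bottomrule
\end{tabular}
\end{center}

\section{Definitions and notation}\label{sec:defs}

A \emph{base} is an integer $b\geq2$. Two bases are \emph{dependent} if they are powers of a single base, or equivalently if they have a common power. Otherwise they are \emph{independent}. An \emph{interval} is a closed interval $I$ with rational endpoints and length $|I|>0$. Two intervals \emph{overlap} if their interiors meet. A \emph{partition} of $I$ is a finite set of nonoverlapping intervals, called \emph{pieces}, with union $I$. Lebesgue measure is denoted by $\lambda$.

A \emph{grid} is given by a base $b$ and an interval, its \emph{root}. The root is the \emph{cell} of level $0$. Each cell of level $n$ is divided into $b$ equal cells of level $n+1$, its \emph{children}, numbered from left to right by the digits $0,\ldots,b-1$. An \emph{$a$-cell} is a cell of the grid with base $a$ and root $[0,1]$. If $I$ lies in the root of a grid, then the \emph{maximal cells of $I$} are the maximal ones among the cells contained in $I$. They do not overlap, and they cover the interior of $I$.

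\begin{defn}
Let $\cG$ be a grid of base $b$, and let $x$ be an irrational in its root.
\begin{enumerate}
\item A \emph{partial computable martingale} on $\cG$ is a partial computable function $d$ from cells to nonnegative rationals, defined at the root, with the following property. If $d$ is defined at a child of $J$, then it is defined at $J$ and at all children of $J$, and $d(J)$ is the mean of its values at the children. It \emph{succeeds} on $x$ if it is defined and unbounded on the cells containing $x$. If no such $d$ succeeds, then $x$ is \emph{partial computably random} for $\cG$.
\item A \emph{selection rule} is a partial computable function from cells to $\{\sel,\pass\}$. At each selected cell containing $x$, it records the digit of the child containing $x$. We call $x$ \emph{(Mises--Wald--Church) stochastic} for $\cG$ if, whenever a rule is defined at all cells containing $x$ and records infinitely many digits, each digit is recorded with limiting frequency $1/b$.
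\end{enumerate}
An irrational has one of these properties \emph{in base $b$} if its fractional part has it for the grid of $b$-cells. Rationals have neither property.
\end{defn}

In base $2$ these are the usual notions. We will use the standard fact that a computably random real, and hence a partial computably random real, lies in no effectively closed null set.

\begin{lem}[Folklore]\label{lem:easy}
Partial computable randomness in base $b$ implies stochasticity in base $b$. Each of the two properties passes from base $b$ to base $b^{k}$.
\end{lem}

\begin{proof}
If a rule witnesses that $x$ is not stochastic, then it records some digit with upper frequency greater than $1/b$. A martingale succeeds by staking a sufficiently small fixed fraction of its capital on that digit at each selected cell.

A martingale in base $b^{k}$ extends to the intermediate $b$-cells by averaging. Finally, let $x$ be stochastic in base $b$, and suppose a rule in base $b^{k}$ records infinitely many words of $k$ base-$b$ digits. By induction on $|\sigma|\leq k$, the words beginning with $\sigma$ have frequency $b^{-|\sigma|}$. For the inductive step, use the base-$b$ rule which records the digit after $\sigma$ in those words.
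\end{proof}

\section{A density for partial martingales}\label{sec:area}

Throughout this section all intervals lie in $[0,1]$.

\subsection{The area under the graph}

Rute's density is the reciprocal of a martingale. Since we need to combine several bases, it is more convenient to subtract stopped martingales from $1$.

A \emph{gambler} is a triple $(a,d,\kappa)$, where $d$ is (an index of) a partial computable martingale on the $a$-cells with $d([0,1])=1$, and $\kappa\geq1$ is a rational, the \emph{cap}. For an $a$-cell $J$ put
\[
g(J)=\begin{cases}
1 & \text{if }d(J')\text{ is defined and at least }\kappa\text{ for some }a\text{-cell }J'\supseteq J,\\
d(J)/\kappa & \text{if there is no such }J'\text{ and }d(J)\text{ is defined},\\
0 & \text{otherwise.}
\end{cases}
\]
We also use $g$ as a name for the gambler. The function $g$ is lower semicomputable, it takes values in $[0,1]$, and $g(J)$ is at least the mean of $g$ on the children of $J$. Once $d(J)$ has converged, $g(J)$ can be computed exactly. For an interval $I$, let
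\[
\nu_{g}(I)=\sum\{g(J)|J|:J\text{ is a maximal }a\text{-cell of }I\}.
\]

Fix a computable enumeration $(q_{n})_{n\geq0}$ of $\mathbb{Q}$ and let $U=\bigcup_{n}(q_{n}-2^{-n-4},q_{n}+2^{-n-4})$. Then $\lambda(U)\leq1/4$, and $\lambda(U\cap I)$ is computable from $I$. For a finite set $F$ of gamblers, define
\[
f_{F}(I)=1-\frac{1}{|I|}\Bigl(\lambda(U\cap I)+\sum_{g\in F}\nu_{g}(I)\Bigr).
\]
One should think of $f_{F}(I)$ as the mean height of the graph over $I$.

\begin{lem}\label{lem:area}
The function $f$ has the following properties.
\begin{enumerate}
\item $f_{F}(I)\leq1$, and $f_{F}(I)$ is upper semicomputable uniformly in $F$ and $I$.
\item If $\cP$ is a partition of $I$, then $|I|f_{F}(I)\leq\sum_{P\in\cP}|P|f_{F}(P)$.
\item Removing a gambler from $F$ does not lower $f_{F}(I)$. Adding one with cap $\kappa$ lowers it by at most $1/(\kappa|I|)$.
\item Suppose the intervals $I_{n}$ decrease to $\{x\}$ and $f_{F_{n}}(I_{n})>0$ for all $n$. Then $x$ is irrational. If $(a,d,\kappa)\in F_{n}$ for all large $n$, then $d$ does not succeed on $x$.
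\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. If $J_{1},J_{2},\ldots$ are nonoverlapping $a$-cells inside an $a$-cell $J$, then $\sum_{i}g(J_{i})|J_{i}|\leq g(J)|J|$. This follows for finite families by induction on the depth, and then for all families by taking limits. Each maximal cell of a piece of $\cP$ lies in a maximal cell of $I$. Hence $\sum_{P}\nu_{g}(P)\leq\nu_{g}(I)$, which gives (2). In the same way $\nu_{g}(I)\leq g([0,1])=1/\kappa$, which gives (3).

If $x$ is rational, then $I_{n}\subseteq U$ for large $n$, so $f_{F_{n}}(I_{n})\leq0$. Hence $x$ is irrational. If $d(J)\geq\kappa$ for an $a$-cell $J\ni x$, then $I_{n}\subseteq J$ for large $n$. This gives $\nu_{g}(I_{n})=|I_{n}|$, and again $f_{F_{n}}(I_{n})\leq0$.
\end{proof}

\subsection{Sending messages from under the graph}

We need selection rules in many bases. They will all come from one algorithm of the following kind.

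A \emph{reader} is an algorithm which examines an irrational $x\in[0,1/2]$. It holds a \emph{current interval}, initially $[0,1/2]$. Its only access to $x$ is by \emph{queries}. In a query it presents a partition of the current interval and is told the piece containing $x$, which becomes the new current interval. Between queries it computes, possibly forever. If the current interval is a cell of a grid $\cG$, then the reader may \emph{flag} that cell for $\cG$.

\begin{lem}\label{lem:reader}
Suppose that the current intervals of a reader shrink to $\{x\}$, and let $\cG$ be a grid whose root contains $[0,1/2]$. There is a selection rule on $\cG$ which is defined at all cells containing $x$ and, among these, selects exactly the ones flagged for $\cG$ in the run on $x$.
\end{lem}

\begin{proof}
At a cell $C\not\subseteq[0,1/2]$, pass. Otherwise simulate the reader, answering each query with the piece which contains $C$. Stop at the first query for which there is no such piece, and select $C$ if it has been flagged for $\cG$ by then.

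If $x\in C$, then the simulation follows the run on $x$. It stops because the current intervals shrink to a point. If the run on $x$ ever flags $C$, then all earlier answers contain $C$, so the simulation sees the flag.
\end{proof}

The next lemma is the coding method of Ku\v{c}era \cite{Kucera} and G\'acs \cite{Gacs}; see Merkle and Mihailovi\'c \cite{MM} for a version with martingales. A \emph{key} is a triple $(F,y,\eta)$, where $F$ is a finite set of gamblers, $\eta>0$ is rational, and $y$ is a real given by an index for a computable approximation \emph{from below}.

\begin{lem}\label{lem:code}
There is a subroutine for readers, taking a key as input, with the following property. Suppose that the current interval $I$ and the key satisfy $f_{F}(I)\geq y\geq\eta$. Then for each $e\in\mathbb{N}$ there is an interval $I'\subseteq I$ with
\[
|I'|\leq|I|/2\qquad\text{and}\qquad f_{F}(I')\geq y-\eta
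\]
such that, on every irrational in $I'$, the subroutine returns $e$ and ends with current interval $I'$.
\end{lem}

\begin{proof}
We send the string $1^{e}0$ one bit at a time. Put $y_{k}=y-\eta+\eta2^{-k}\geq0$. Suppose that $f_{F}\geq y_{k-1}$ at the current interval before the $k$th bit. The subroutine queries the partition into $N$ equal pieces, where $N$ is the least integer greater than $2^{k}/\eta$.

Call a piece $P$ \emph{good} if $f_{F}(P)\geq y_{k}$, and \emph{bad} otherwise. At least two pieces are good. Otherwise the mean of $f_{F}$ over the pieces would be at most $y_{k}+1/N<y_{k-1}$, contrary to Lemma~\ref{lem:area}(2). We send $0$ by entering the leftmost good piece, and $1$ by entering the rightmost.

Since $f_{F}$ is approximated from above and $y_{k}$ from below, the subroutine can enumerate the bad pieces. It reads $0$ when all pieces to the left of the answer have been enumerated, and $1$ when all pieces to the right have been. Exactly one of these events occurs, and it gives the correct bit.
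\end{proof}

\section{Traps}\label{sec:traps}

We now look for a cell $R$ of one grid and a target $T\subseteq R$, such that gamblers in other bases must place almost all of their bets on $T$ before they know that $x\in R$.

\begin{defn}\label{def:trap}
Let $\cG$ be a grid, $A$ a finite set of bases, and $\delta>0$ rational. A \emph{$(\cG,A,\delta)$-trap} in an interval $I\subseteq[0,1]$ consists of
\begin{enumerate}
\item a partition $\cP$ of $I$ and a cell $R$ of $\cG$ which is a union of pieces,
\item a piece $T\subseteq R$ which does not overlap the last child of $R$, and
\item for each $a\in A$, a finite set $\cJ_{a}$ of nonoverlapping $a$-cells in $T$, of total length at least $(1-\delta)|T|$, such that the parent of each $J\in\cJ_{a}$ contains a piece which does not overlap $R$.
\end{enumerate}
Its \emph{width} is $\min_{P\in\cP}|P|/|I|$.
\end{defn}

\begin{prop}\label{prop:trap}
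Let $A$ be a finite set of bases and let $\cG$ be one of the following:
\begin{enumerate}
\item[(i)] the grid of base $b$ with root $[0,1]$, where $b$ is not a power of a member of $A$;
\item[(ii)] the grid of any base $b$ with root $[-t,1-t]$, where $t=1/(b+1)$.
\end{enumerate}
For each rational $\delta\in(0,1]$ there is $w>0$ such that every interval $I\subseteq[0,1/2]$ has a $(\cG,A,\delta)$-trap of width at least $w$.
\end{prop}

It is essential that $w$ does not depend on $I$. This uniformity comes from the next lemma. We use the maximum metric on tori.

\begin{lem}\label{lem:dense}
Let $b=a_{0},a_{1},\ldots,a_{s}$ be pairwise independent bases, let $m_{0},L\geq1$ be integers, and let $\eta>0$. There is $c>0$ such that for every interval $I$ with $|I|\leq1$ there is $m\in m_{0}+L\mathbb{N}$ with the following properties.
\begin{enumerate}
\item $c|I|\leq b^{-m}\leq|I|$.
\item If $\ell_{i}$ is the least length of an $a_{i}$-cell that is at least $b^{-m}$, then the points $(z/\ell_{0},\ldots,z/\ell_{s})$ with $z\in I$ are $\eta$-dense in $(\mathbb{R}/\Z)^{s+1}$.
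\end{enumerate}
\end{lem}

\begin{proof}
The case $s=0$ is trivial. For $1\leq i\leq s$ let $\tau_{i}=\log b/\log a_{i}$. These numbers are irrational, and $b^{-m}/\ell_{i}=a_{i}^{-\{m\tau_{i}\}}$, where the braces denote the fractional part.

Let $H$ be the closed subgroup of $(\mathbb{R}/\Z)^{s}$ generated by $L\tau$. It has finitely many components, and its identity component is the image of a subspace $V\subseteq\mathbb{R}^{s}$ spanned by rational vectors. Each coordinate projection of $H$ is infinite, so no coordinate vanishes identically on $V$. Hence some rational vector $v\in V$ has no zero coordinate. By independence, the numbers $v_{i}\log a_{i}$ are distinct and nonzero.

Put $h_{i}=\{m_{0}\tau_{i}\}\in(0,1)$. The constant $1$ and the functions $u\mapsto a_{i}^{-h_{i}-uv_{i}}$ are linearly independent and analytic. Each nontrivial rational combination of them therefore has only countably many zeros. So we may choose $u$ such that $h^{*}=h+uv$ lies in $(0,1)^{s}$ and the coordinates of
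\[
\rho^{*}=\bigl(1,a_{1}^{-h_{1}^{*}},\ldots,a_{s}^{-h_{s}^{*}}\bigr)
\]
are linearly independent over $\mathbb{Q}$. By Kronecker's theorem there is $Q\geq1$ such that the segment $[0,Q]\rho^{*}$ is $\eta/2$-dense modulo $1$. For all $\rho$ in some neighborhood $O$ of $\rho^{*}$, every translate of $[0,Q]\rho$ is then $\eta$-dense.

Translation by $L\tau$ is minimal on the compact set $m_{0}\tau+H$, which contains $h^{*}$. Thus the $m\in m_{0}+L\mathbb{N}$ with $(b^{-m}/\ell_{i})_{0\leq i\leq s}\in O$ form an infinite set with bounded gaps. Given $I$, take the least $m$ in this set with $Qb^{-m}\leq|I|$. The bounded gaps give (1). Letting $z$ run through a part of $I$ of length $Qb^{-m}$ gives (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
Write $b=b_{0}^{j}$ with $b_{0}$ as small as possible. Each $a\in A$ dependent on $b$ has the form $b_{0}^{j_{a}}$. Let $L$ be a positive even common multiple of these $j_{a}$. In case (i) put $t=0$, $r=b_{0}$ and $m_{0}=1$. In case (ii) put $r=b+1$ and $m_{0}=L$.

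Let class $0$ consist of the members of $A$ dependent on $a_{0}=b$. Divide the other members into dependence classes $1,\ldots,s$, and for $i\geq1$ let $a_{i}$ be a common power of the members of class $i$. Choose a positive multiple $k$ of $L$ with $2^{1-k}\leq\delta/(4r)$, and let $\eta=\frac{1}{8}\min_{i}a_{i}^{-k}$. None of this depends on $I$.

Apply Lemma~\ref{lem:dense} to the middle seventh of $I$ to obtain $m$ and $\ell_{0},\ldots,\ell_{s}$. Put $h_{i}=a_{i}^{-k}\ell_{i}$. Since $\ell_{0}\leq\ell_{i}<a_{i}\ell_{0}$, we have
\begin{equation}\label{eq:h}
a_{i}^{-k}\ell_{0}\leq h_{i}\leq\frac{\delta\ell_{0}}{4r}.
\end{equation}
For $i\geq1$ choose an odd multiple $z_{i}$ of $h_{i}/2$ in $[\ell_{0}/r-2h_{i},\ell_{0}/r-h_{i}]$. By density there is a point $z$ in the middle seventh of $I$, and there are $p\in\ell_{0}\Z-t$ and $q_{i}\in\ell_{i}\Z$, such that
\[
|p-z|\leq\eta\ell_{0}\qquad\text{and}\qquad|q_{i}-z-z_{i}|\leq\eta\ell_{i}\quad(1\leq i\leq s).
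\]
Define
\[
R=[p,p+\ell_{0}],\qquad q=p+\ell_{0}/r,\qquad T=[p,q],\qquad\gamma=\tfrac{1}{4}\min_{i}h_{i}.
\]
Let $\cP$ be obtained by cutting $I$ at $p-\gamma$, $p$, $q$, $p+\ell_{0}$ and $p+\ell_{0}+\gamma$. The two outer pieces have length at least $|I|/7$. By \eqref{eq:h} and Lemma~\ref{lem:dense}(1), the width is bounded below independently of $I$. Also $R$ is a cell of $\cG$, and $T$ does not overlap its last child since $r\geq2$. It remains to define the sets $\cJ_{a}$.

For $i\geq1$ we have $|q_{i}-p-z_{i}|\leq2\eta\ell_{i}\leq h_{i}/4$. Since $q_{i}$ is a multiple of $h_{i}$, it follows that
\begin{equation}\label{eq:position}
q_{i}\in\ell_{i}\Z,\qquad0\leq q-q_{i}\leq3h_{i},\qquad(p-h_{i}/4,p]\cap h_{i}\Z=\varnothing.
\end{equation}
In case (ii), \eqref{eq:position} also holds for $i=0$ with $q_{0}=q$. Indeed, $m$ and $k$ are even, so both $p/\ell_{0}$ and $p/h_{0}$ are congruent to $-1/(b+1)$ modulo $1$.

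Let $a$ be in class $i$, where either $i\geq1$ or we are in case (ii). Then $\ell_{i}$ and $h_{i}$ are lengths of $a$-cells. Let $\cJ_{a}$ consist of the maximal $a$-cells of $[p,q_{i}]$ which have length at least $h_{i}$. They cover all of $T$ except for a length of at most $h_{i}+3h_{i}\leq\delta|T|$. The parent of such a cell has length at most $\ell_{i}$, so it does not contain $q_{i}$ in its interior. By maximality it must extend to the left of $p$. Its left endpoint lies in $h_{i}\Z$, so by \eqref{eq:position} it contains the piece $[p-\gamma,p]$.

Last, let $a$ be in class $0$ in case (i). As $b$ is not a power of $a$ and $m\equiv1\pmod{j_{a}}$, the number $j_{a}$ does not divide $jm$. Let $N$ be the least multiple of $j_{a}$ above $jm$. Now $R$ and $T$ are $b_{0}$-cells of levels $jm$ and $jm+1$. Let $\cJ_{a}$ consist of the $b_{0}$-cells of level $N$ in $T$. These are $a$-cells, and they cover $T$. Their parent as $a$-cells is a $b_{0}$-cell of level $N-j_{a}<jm$. It contains $R$ and a neighboring cell of the same length, and so it contains one of the two pieces adjacent to $R$.
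\end{proof}

\section{Base dependence of partial computable randomness}\label{sec:construction}

This section proves Theorem~\ref{thm:main}. Fix a set $S$ of bases closed under powers.

Let $d_{0},d_{1},\ldots$ list all partial computable martingales with initial capital $1$ in the bases of $S$. (If $S$ is empty, ignore all references to them.) Let $A_{k}\subseteq S$ be the set of bases of $d_{0},\ldots,d_{k}$. Let $\cG_{0},\cG_{1},\ldots$ list, each infinitely often, the grid of $b$-cells for every $b\notin S$ and the grid in Proposition~\ref{prop:trap}(ii) for every $b$. Neither list has to be effective. Put
\[
\varepsilon_{k}=\frac{2^{-k-4}}{3k+7},\qquad\delta_{k}=\frac{\varepsilon_{k}}{k+1},\qquad\eta_{n}=2^{-n-4}.
\]
By Proposition~\ref{prop:trap} there is a rational $w_{k}>0$ such that every interval in $[0,1/2]$ has a $(\cG_{k},A_{k},\delta_{k})$-trap of width at least $w_{k}$. Such a trap can be found by search, since the conditions in Definition~\ref{def:trap} are decidable.

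\subsection{Description of the construction}

We maintain an interval and a height $y$ below the graph over that interval. At a trap we would like to enter $T$, because the reader can then record a digit which is not the last digit of its base. Two things can prevent this. A gambler may diverge, perhaps because it is waiting for the reader. We then step out of $R$ to a place where that gambler is undefined and the reader is unharmed. Disposing of a partial martingale by entering its region of divergence is a familiar device; see \cite{MSU}, \cite[Ch.~7]{Nies}. Alternatively, the graph may be too low over the piece we want. In that case mass has moved to another piece, and we follow it upward.

The reader is the following fixed algorithm. It begins with the key $(\varnothing,1/2,\eta_{0})$ and works in \emph{rounds}.
\begin{enumerate}
\item[(a)] Use the key and Lemma~\ref{lem:code} to read a number $e$. Let $I'$ be the current interval afterward.
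\item[(b)] Run program $e$ on $I'$. Interpret the output as a grid $\cG$, a partition $\cP$ of $I'$, a cell $R$ of $\cG$ which is a union of pieces, a program $\Pi$, and the key for the next round.
\item[(c)] Query the partition which consists of $R$ and the pieces outside $R$.
\item[(d)] If the answer is not $R$, end the round. If it is $R$, run $\Pi$ until it halts, and flag $R$ for $\cG$ if the output is $\sel$. Then query the partition of $R$ into pieces of $\cP$, and end the round.
\end{enumerate}

\subsection{Requirements of the construction}

We choose the answers to the queries so that the following hold for all $n$ and $k$.
\begin{enumerate}
\item[($H_{n}$)] The reader reaches round $n$ with an interval $I_{n}$ and a key $(F_{n},y_{n},\eta_{n})$, where $y_{n}$ is rational and $f_{F_{n}}(I_{n})\geq y_{n}\geq1/4$.
\item[($P_{k}$)] The rounds are grouped into stages. Stage $k$ has finitely many rounds, and in it exactly one cell is flagged. That cell is flagged for $\cG_{k}$, and the next current interval does not overlap its last child.
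\item[($N_{k}$)] The martingale $d_{k}$ does not succeed on the point in $\bigcap_{n}I_{n}$.
\end{enumerate}
Although $y_{n}$ is rational, the key only approximates it from below. This matters because a reader outside $R$ cannot tell which of the two obstacles we met.

\subsection{Construction}

Round $0$ begins stage $0$. Since $\lambda(U)\leq1/4$, requirement ($H_{0}$) holds. Suppose that ($H_{n}$) holds and that round $n$ belongs to stage $k$. Write $\varepsilon=\varepsilon_{k}$. Let $e$ be a program which does the following on input $I'$.

\begin{enumerate}
\item Let $F$ be $F_{n}$ without the gambler, if any, that was declared dead in the previous round. Let $y=y_{n}-\eta_{n}$. If this is the first round of stage $k$, add $d_{k}$ to $F$ with cap $1/(\varepsilon|I'|)$, and lower $y$ by $\varepsilon$.
\item Find a $(\cG_{k},A_{k},\delta_{k})$-trap $\cP,R,T,(\cJ_{a})$ in $I'$ of width at least $w_{k}$.
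\item Write a program $\Pi$ which runs the following two searches in parallel and outputs the name of the first to succeed.
\begin{itemize}
\item $\pass$: Find a piece $P\in\cP$ with $f_{F}(P)<y-\varepsilon$.
\item $\sel$: Wait until $d(J)$ has converged for all $(a,d,\kappa)\in F$ and all $J\in\cJ_{a}$. Then wait for a verification that $\widehat{f}>y-2\varepsilon$, where
\[
\widehat{f}=1-\frac{1}{|T|}\Bigl(\lambda(U\cap T)+\sum_{g=(a,d,\kappa)\in F}\ \sum_{J\in\cJ_{a}}g(J)|J|\Bigr).
\]
\end{itemize}
\item Without running $\Pi$, output $\cG_{k},\cP,R,\Pi$ and the key $(F_{n+1},y_{n+1},\eta_{n+1})$, where $F_{n+1}=F$ and
\[
y_{n+1}=\begin{cases}
y+w_{k}\varepsilon & \text{if }\Pi\text{ outputs }\pass,\\
y-3\varepsilon & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
An index for an approximation to $y_{n+1}$ from below can be computed from $\Pi$. The program $e$ uses finitely many constants, all of which are determined before $I'$ is chosen.

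Let $I'$ be the interval which Lemma~\ref{lem:code} gives for this $e$, and let $F$, $y$, $\Pi$ and the trap be those computed from $I'$. Lemmas~\ref{lem:code} and \ref{lem:area}(3) show that
\begin{equation}\label{eq:height}
f_{F}(I')\geq y.
\end{equation}
We choose a piece $I_{n+1}\in\cP$ according to the behavior of $\Pi$.

Note first that each $J\in\cJ_{a}$ is a maximal $a$-cell of $T$, as its parent is not contained in $R$. The other maximal $a$-cells of $T$ have total length at most $\delta_{k}|T|$. Moreover, $F$ has at most $k+1$ members, each with $0\leq g\leq1$. So if all the computations awaited by the second search converge, then
\begin{equation}\label{eq:estimate}
\widehat{f}-\varepsilon\leq f_{F}(T)\leq\widehat{f}.
\end{equation}

\subsubsection*{Case 1: $\Pi$ outputs $\sel$}
Let $I_{n+1}=T$ and end stage $k$. By \eqref{eq:estimate}, $f_{F}(T)\geq y-3\varepsilon=y_{n+1}$.

\subsubsection*{Case 2: $\Pi$ outputs $\pass$}
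Some piece, which has length at least $w_{k}|I'|$, has $f_{F}$-value below $y-\varepsilon$. By \eqref{eq:height} and Lemma~\ref{lem:area}(2), the mean of $f_{F}$ over the pieces, weighted by length, is at least $y$. Hence some piece has $f_{F}$-value at least $y+w_{k}\varepsilon=y_{n+1}$. Let $I_{n+1}$ be such a piece.

\subsubsection*{Case 3: $\Pi$ diverges}
Since the first search fails, $f_{F}(P)\geq y-\varepsilon$ for every piece $P$. If all the awaited computations converged, then \eqref{eq:estimate} would give $\widehat{f}\geq y-\varepsilon$, and the second search would succeed. So $d(J)$ is undefined for some $(a,d,\kappa)\in F$ and some $J\in\cJ_{a}$. It follows that $d$ is undefined at every child of the parent of $J$. That parent contains a piece outside $R$. Let $I_{n+1}$ be this piece, and declare the gambler \emph{dead}. We have $f_{F}(I_{n+1})\geq y-\varepsilon\geq y_{n+1}$.

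\subsection{Verification}

In each case the reader completes the round with current interval $I_{n+1}$, since we enter $R$ only when $\Pi$ halts. We have also seen that $f_{F_{n+1}}(I_{n+1})\geq y_{n+1}$.

We next add up the losses of height. The messages cost at most $\sum_{n}\eta_{n}=1/8$. In stage $k$ the new gambler costs $\varepsilon_{k}$. Case 1 occurs at most once in that stage, and Case 3 occurs at most $k+1$ times, since each occurrence removes a gambler. So the losses in stage $k$, apart from messages, are at most $(3k+7)\varepsilon_{k}=2^{-k-4}$. Altogether the losses are at most $1/4$. As $y_{0}=1/2$, this proves ($H_{n+1}$).

If stage $k$ never ended, then Case 2 would occur infinitely often in it. Each occurrence adds the same amount $w_{k}\varepsilon_{k}$ to the height. We would get $y_{n}\to\infty$, whereas $y_{n}\leq f_{F_{n}}(I_{n})\leq1$. So the stage ends. A cell is flagged exactly in Case 1, and then we enter $T$. This proves ($P_{k}$).

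The intervals $I_{n}$ shrink to a point $x$, which is irrational by Lemma~\ref{lem:area}(4). The run that we have built is therefore the run of the reader on $x$. If the gambler with martingale $d_{k}$ is ever declared dead, then $d_{k}$ is undefined at a cell containing $x$. Otherwise that gambler belongs to $F_{n}$ for all large $n$, and Lemma~\ref{lem:area}(4) applies. This proves ($N_{k}$), and hence part (1) of Theorem~\ref{thm:main}.

Finally, let $\cG$ be one of the listed grids, say of base $b$. By ($P_{k}$) and Lemma~\ref{lem:reader}, some selection rule on $\cG$ is defined along $x$ and records infinitely many digits, none of which is $b-1$. So $x$ is not stochastic for $\cG$. The digits of $x$ in the grid with root $[-t,1-t]$ are the digits of $x+t$. This proves parts (2) and (3), and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Two translates suffice}\label{sec:two}

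We turn to Theorem~\ref{thm:two}. Let $a$, $t$ and $x$ satisfy its hypotheses. Let $\cD_{0}$ and $\cD_{1}$ be the grids of base $a$ whose roots contain $x$ and have the forms $[k,k+1]$ and $[k'-t,k'+1-t]$ with $k,k'\in\Z$. Thus $x$ is partial computably random for both.

Fix any grid $\cG$, say of base $b$, whose root contains $x$. It suffices to show that $x$ is partial computably random for $\cG$. Indeed, for $u>0$ the base-$b$ digits of $ux+v$ are the digits of $x$ in such a grid, and a change of sign merely renames the digits.

The obstacle is that a bet made at a cell $R$ of $\cG$ can be safely computed only by a gambler whose own cell already lies inside $R$. We therefore move the mass of that bet through cells of $\cD_{0}$ and $\cD_{1}$ which lie inside $R$. In this section, values of functions at rational points are ignored, and $\|\cdot\|$ is the supremum norm.

\subsection{Moving mass through two grids}

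Let $D$ be the denominator of $t$. An endpoint of level $n$ in $\cD_{0}$ and one of level $n$ in $\cD_{1}$ are at least $a^{-n}/D$ apart. Suppose $W$ is an interval inside both roots with $|W|\leq1/D$, and choose $n$ with $D|W|\leq a^{-n}<aD|W|$. The interior of $W$ cannot contain endpoints of level $n$ from both grids. Therefore
\begin{equation}\label{eq:third}
W\text{ lies in a cell of }\cD_{0}\text{ or }\cD_{1}\text{ of length at most }aD|W|.
\end{equation}
This is the classical one-third trick; see Morayne and Solecki \cite{MS} and Mei \cite{Mei}. We combine it with a Whitney decomposition, another standard tool from analysis.

Put $L=2aD$ and $C=(L+1)b+1$. For cells $P\subseteq R$ of $\cG$, say that $P$ is \emph{deep} in $R$ if its distance from the endpoints of $R$ is at least $L|P|$. This remains true if $P$ is replaced by a smaller cell inside it, or $R$ by a larger cell containing it.

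\begin{lem}\label{lem:split}
Let $R$ be a cell of $\cG$ inside both roots. Let $\xi$ be a step function on $R$ with rational values, finitely many rational breakpoints, and integral $0$. Then $\xi=\varphi^{0}+\varphi^{1}$, where for $i=0,1$:
\begin{enumerate}
\item $\|\varphi^{i}\|\leq C\|\xi\|$;
\item $\varphi^{i}$ is constant on each deep cell of $R$ on which $\xi$ is constant;
\item $\varphi^{i}$ has integral $0$ over each maximal $\cD_{i}$-cell of $R$;
\item the integral of $\varphi^{i}$ over an interval $J\subseteq R$ is a rational which can be computed from $R$, $\xi$ and $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a maximal deep cell of $R$. Its parent is not deep, so every point of $P$ is within $(L+1)b|P|$ of an endpoint of $R$. Hence the maximal deep cells form a locally finite tiling of the interior of $R$. List them from left to right as $(P_{k})_{k\in\Z}$. Define
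\[
m_{k}=\frac{1}{|P_{k}|}\int_{\min R}^{\min P_{k}}\xi\,d\lambda,\qquad\varphi_{k}=(\xi+m_{k})\one_{P_{k}}-m_{k+1}\one_{P_{k+1}}.
\]
Since $\xi$ has integral $0$, the integral defining $m_{k}$ can be estimated from either end of $R$. This gives $|m_{k}|\leq(L+1)b\|\xi\|$. Also $\int\varphi_{k}\,d\lambda=0$ and $\sum_{k}\varphi_{k}=\xi$.

Let $P$ be the longer of $P_{k}$ and $P_{k+1}$. Their union has length at most $2|P|\leq1/L$. By \eqref{eq:third} it lies in a cell of some $\cD_{i}$ of length at most $L|P|$. That cell lies in $R$, because $P$ is deep. Let $i(k)$ be the least $i$ such that $P_{k}\cup P_{k+1}$ lies in a $\cD_{i}$-cell inside $R$, and put $\varphi^{i}=\sum_{i(k)=i}\varphi_{k}$.

On $P_{k}$ the function $\varphi^{i}$ equals one of $0$, $\xi$, $\xi+m_{k}$ and $-m_{k}$. This gives (1) and (2). A term $\varphi_{k}$ contributes to the integral over $J$ only if an endpoint of $J$ lies in the interior of $P_{k}\cup P_{k+1}$. There are at most four such terms, and they can be found effectively. This gives (4). If $J$ is a maximal $\cD_{i}$-cell of $R$, then there is no such term with $i(k)=i$. This gives (3).
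\end{proof}

\subsection{An inequality for sums of bets}

Choose $K$ so large that
\begin{equation}\label{eq:p}
p:=\frac{2L}{b^{K}}\leq\frac{1}{72b}.
\end{equation}
Let $R_{0}\ni x$ be any cell of $\cG$ properly contained in both roots, and let $\cB$ be the grid with base $b^{K}$ and root $R_{0}$. Each cell of $\cB$ has exactly $2L$ children which are not deep in it. We call these its \emph{edge} children. They make up the fraction $p$ of its length.

Let $R_{0}\supset R_{1}\supset\cdots$ be the cells of $\cB$ containing $x$. \emph{Step $n$} is the passage from $R_{n}$ to $R_{n+1}$. It is an \emph{edge step} if $R_{n+1}$ is an edge child. Cut the sequence of steps into \emph{blocks} by ending a block after each step which is not an edge step. For each $n$, the points which take only edge steps from step $n$ on lie in an effectively closed null set. So there are infinitely many blocks, say $\beta_{1},\beta_{2},\ldots$, and all are finite.

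\begin{lem}\label{lem:sum}
Suppose a partial computable procedure assigns to cells $R$ of $\cB$ rational-valued functions $\xi_{R}$ on $R$, constant on each child and with integral $0$. Suppose that $\xi_{n}:=\xi_{R_{n}}$ is defined for all $n$, and that $\sum_{n\in\beta}\|\xi_{n}\|\leq5$ for every block $\beta$. Then for each $\varepsilon>0$,
\[
\sum_{j\leq N}\sum_{n\in\beta_{j}}\xi_{n}(x)\leq\varepsilon\sum_{j\leq N}\Bigl(\sum_{n\in\beta_{j}}\|\xi_{n}\|\Bigr)^{2}+O(1)\qquad(N\to\infty).
\]
\end{lem}

\begin{proof}
Blocks make sense along any branch of $\cB$. The division of the steps $0,\ldots,n$ into blocks is determined by the cell of level $n$. Make the procedure diverge wherever the sum of norms in the current block would exceed $5$, and wherever it diverges at a larger cell. This changes nothing along $x$. Fix a rational $\theta>0$ with $5C\theta\leq1/2$ and $2C^{2}\theta\leq\varepsilon$.

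Fix $i\in\{0,1\}$. For the moment let $R_{0}\supset\cdots\supset R_{n}$ be any branch along which the procedure converges. Split $\xi_{m}=\varphi_{m}^{0}+\varphi_{m}^{1}$ by Lemma~\ref{lem:split}. Put $G_{-1}=1$, and define a positive function on $R_{n}$ by
\[
G_{n}=\prod_{\beta}\Bigl(1+\theta\sum_{m\in\beta,\ m\leq n}\varphi_{m}^{i}\Bigr).
\]
If a block ends with step $m$, then $R_{m+1}$ is deep in each of $R_{0},\ldots,R_{m}$. By Lemma~\ref{lem:split}(2), the functions $\varphi_{0}^{i},\ldots,\varphi_{m}^{i}$ are then constant on $R_{m+1}$. Thus all factors of $G_{n}$ before the one containing step $n$ are constant on $R_{n}$. It follows that $G_{n}-G_{n-1}$ is a constant multiple of $\varphi_{n}^{i}$ on $R_{n}$. By Lemma~\ref{lem:split}(3),
\begin{equation}\label{eq:fair}
\int_{J}G_{n}\,d\lambda=\int_{J}G_{n-1}\,d\lambda\qquad\text{for every maximal }\cD_{i}\text{-cell }J\text{ of }R_{n}.
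\end{equation}

For a cell $J$ of $\cD_{i}$, let $n(J)$ be the largest level of a cell of $\cB$ containing $J$, or $-1$ if there is none. Define $d_{i}$ to be $1$ at the root. For each child $J'$ of $J$, let $d_{i}(J')$ be the mean of $G_{n(J)}$ over $J'$. This computation calls the procedure only at cells containing $J$. When those calls converge, Lemma~\ref{lem:split}(4) gives rational values at all children of $J$.

If $n(J)<n\leq n(J')$, then $J'$ is a maximal $\cD_{i}$-cell of $R_{n}$. By \eqref{eq:fair}, $d_{i}(J')$ is therefore the mean of $G_{n}$ over $J'$ for every $n$ between $n(J)$ and $n(J')$ for which $G_{n}$ is defined. Taking $n=n(J')$ shows that $d_{i}$ is a partial computable martingale. It is defined along $x$, so it is bounded along $x$.

Return to the branch of $x$, and let $m$ be the last step of $\beta_{N}$. Let $J'$ be the maximal $\cD_{i}$-cell of $R_{m+1}$ containing $x$, and let $J$ be its parent. Then $n(J)\leq m<n(J')$, and $G_{m}$ is constant on $J'$. Hence
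\[
d_{i}(J')=\prod_{j\leq N}\Bigl(1+\theta\sum_{n\in\beta_{j}}\varphi_{n}^{i}(x)\Bigr),
\]
and these products are bounded in $N$. Take logarithms, use $\log(1+z)\geq z-z^{2}$ for $|z|\leq1/2$, and add the results for $i=0,1$. We obtain
\[
\theta\sum_{j\leq N}\sum_{n\in\beta_{j}}\xi_{n}(x)-2\theta^{2}C^{2}\sum_{j\leq N}\Bigl(\sum_{n\in\beta_{j}}\|\xi_{n}\|\Bigr)^{2}\leq O(1).
\]
Dividing by $\theta$ finishes the proof.
\end{proof}

The error term in Lemma~\ref{lem:sum} can be large on long blocks. We will use the lemma itself to show that long blocks carry little weight.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that a partial computable martingale $d$ on $\cG$ succeeds on $x$. By adding $1$ we may assume that $d$ is positive. Up to a constant factor, $d$ is the product of $K$ martingales, each of which makes the same relative bets as $d$ at the levels in one residue class modulo $K$ and no bets elsewhere. One of these succeeds on $x$. Replace $d$ by it, and choose $R_{0}$ at a level in its residue class. Then $d$ is a martingale on $\cB$, and each of its bets depends on only one digit of $\cG$. In particular, one step multiplies $d$ by at most $b$.

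We next define a slower martingale $M$ on $\cB$, with $M(R_{0})=1$. It works in epochs, each a union of consecutive blocks. In an epoch which begins at the cell $R$, let
\[
M(R')=M(R)\Bigl(1-\frac{1}{8b}+\frac{1}{8b}\cdot\frac{d(R')}{d(R)}\Bigr)
\]
up to and including the first step at which $d(R')\geq2d(R)$. After that step $M$ makes no bets for the rest of the block containing it, and a new epoch begins with the next block.

Along $x$ every epoch ends, and each multiplies $M$ by at least $1+1/(8b)$. During an epoch the factor in parentheses stays in $[15/16,5/4]$, whichever children are taken. Thus $M(R_{n})\to\infty$, while $M$ grows by a factor of at most $4/3$ over any run of consecutive steps within a block.

Let $\psi_{n}$ be the function on $R_{n}$ with value $M(R')/M(R_{n})-1$ on each child $R'$. It has integral $0$, and $\alpha_{n}:=\|\psi_{n}\|\leq1/3$. Let $\mu_{n}$ be the mean of $\psi_{n}^{2}$ over $R_{n}$. Since $\psi_{n}$ depends on only one digit of $\cG$, we have $\alpha_{n}^{2}/b\leq\mu_{n}\leq\alpha_{n}^{2}$.

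Let $s_{n}$ be the sum of $\alpha_{m}$ over the steps $m\leq n$ in the block of $n$. Call step $n$ \emph{active} if the sum of $s_{m}^{2}$ over the earlier steps of its block is at most $1$. The active steps form an initial part of each block. At an active step $s_{n}\leq2$, so the sum of $s_{n}^{2}$ over the active steps of a block is at most $5$. All these data are computable from $R_{n}$.

From now on, sums range over the active steps in the first $N$ blocks, and $O(1)$ is independent of $N$. Put
\[
X=\sum\alpha_{n}^{2},\qquad Y=\sum s_{n}^{2},\qquad Z=\sum_{n\text{ an edge step}}s_{n}^{2}.
\]
We apply Lemma~\ref{lem:sum} three times, always with $\xi_{n}=0$ at inactive steps.

First take $\xi_{n}=s_{n}^{2}(\one_{E_{n}}-p)$, where $E_{n}$ is the union of the edge children of $R_{n}$. The squares of the block sums of norms add up to at most $5Y$. With $\varepsilon=p/5$ we get $Z\leq2pY+O(1)$. If $n$ begins a block, then $s_{n}=\alpha_{n}$. For every other active $n$, step $n-1$ is an active edge step and $s_{n}^{2}\leq2\alpha_{n}^{2}+2s_{n-1}^{2}$. So $Y\leq2X+2Z$. As $p\leq1/8$, we conclude that
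\begin{equation}\label{eq:first}
Y\leq4X+O(1),\qquad Z\leq8pX+O(1).
\end{equation}

Second, take $\xi_{n}=\psi_{n}$. The squares of the block sums add up to at most $Y$. With $\varepsilon=p/4$, \eqref{eq:first} gives
\begin{equation}\label{eq:second}
\sum\psi_{n}(x)\leq pX+O(1).
\end{equation}

Third, take $\xi_{n}=\mu_{n}-\psi_{n}^{2}$. Here $\|\xi_{n}\|\leq\alpha_{n}^{2}\leq s_{n}^{2}$, so the squares of the block sums add up to at most $5X$. With $\varepsilon=1/(10b)$ we get
\begin{equation}\label{eq:last}
\sum\psi_{n}(x)^{2}\geq\frac{X}{2b}-O(1).
\end{equation}

If a block has an inactive step, then all its active steps are edge steps, and they contribute more than $1$ to $Z$. So there are at most $Z$ such blocks among the first $N$. The inactive part of each adds at most $\log(4/3)<1$ to $\log M$. Let $m$ be the last step of $\beta_{N}$. Since $\log(1+z)\leq z-z^{2}/4$ for $|z|\leq1/3$, the bounds \eqref{eq:first}--\eqref{eq:last} give
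\[
\log M(R_{m+1})\leq\sum\psi_{n}(x)-\frac{1}{4}\sum\psi_{n}(x)^{2}+Z\leq\Bigl(9p-\frac{1}{8b}\Bigr)X+O(1).
\]
By \eqref{eq:p} the right side is bounded above. This contradicts $M(R_{n})\to\infty$.
\end{proof}

\section{Characterizing the invariant part of partial computable randomness}\label{sec:char}

Write $\mathsf{PCR}_{a}$ for the set of reals which are partial computably random in base $a$. Theorem~\ref{thm:main} and Lemma~\ref{lem:easy} give the complete classification.

\begin{cor}\label{cor:spectra}
For a set $S$ of bases, the following conditions are equivalent.
\begin{enumerate}
\item $S$ is closed under taking powers.
\item $S=\{a:x\in\mathsf{PCR}_{a}\}$ for some real $x$.
\item $S$ is the set of bases in which some real is stochastic.
\end{enumerate}
In particular, $\mathsf{PCR}_{a}\subseteq\mathsf{PCR}_{b}$ if and only if $b$ is a power of $a$.
\end{cor}

Together, the two theorems also determine which rational translations preserve randomness.

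\begin{cor}\label{cor:translate}
For rational $t$, we have $\mathsf{PCR}_{a}+t\subseteq\mathsf{PCR}_{a}$ if and only if $t$ has the form $k/a^{n}$.
\end{cor}

\begin{proof}
Adding $k/a^{n}$ changes only finitely many digits. For any other $t$, the inclusion and Theorem~\ref{thm:two} would give $\mathsf{PCR}_{a}\subseteq\mathsf{PCR}_{a+1}$, contrary to Corollary~\ref{cor:spectra}.
\end{proof}

Computable randomness is characterized by the differentiability of computable monotone functions \cite{BMN}. By Corollary~\ref{cor:translate}, no class of functions on $\mathbb{R}$ which is closed under rational translations has $\mathsf{PCR}_{2}$ as its set of common points of differentiability. There is, however, a largest invariant subclass, and it is the same for every base.

\begin{thm}
Let $\mathcal{R}=\{x:x\in\mathsf{PCR}_{2}\text{ and }x+1/3\in\mathsf{PCR}_{2}\}$. For every base $a$, the set $\mathcal{R}$ is the largest subset of $\mathsf{PCR}_{a}$ closed under adding rationals. It is also closed under multiplication by nonzero rationals, and it is a proper subset of $\bigcap_{b}\mathsf{PCR}_{b}$.
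\end{thm}

\begin{proof}
Theorem~\ref{thm:two}, applied in base $2$ with $t=1/3$, shows that $\mathcal{R}$ has both closure properties and lies in every $\mathsf{PCR}_{b}$. Suppose $x$ belongs to a subset of $\mathsf{PCR}_{a}$ closed under adding rationals. Then Theorem~\ref{thm:two} with $t=1/(a+1)$ gives $x\in\mathcal{R}$. Finally, Theorem~\ref{thm:main}, with $S$ the set of all bases, gives a point of $\bigcap_{b}\mathsf{PCR}_{b}$ outside $\mathcal{R}$.
\end{proof}

Our traps rely on the gamblers reading digits in order. We have not been able to decide the following.

\begin{question}
If a real is Kolmogorov--Loveland random in one base, must it be partial computably random in every base?
\end{question}

\end{document}
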